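# A short proof of the Fu–Straube theorem on Hartogs domains and Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Straube characterized property (P) and compactness of the $\bar\partial$-Neumann operator on complete Hartogs domains in $\mathbb C^2$ by the ground state energies of Schrödinger operators on the base. We give a short proof of both characterizations from the basic $L^2$ inequalities for $\bar\partial$ and textbook analysis. The proof uses no fine topology, no theory of B-regular sets, no subelliptic or maximal estimates, and no negative Sobolev norms.

## 1. Introduction

Let
$$\Omega=\{(z,w)\in\mathbb C^2:\ z\in D,\ |w|<e^{-\phi(z)}\}$$
be a smooth bounded pseudoconvex complete Hartogs domain, and let $N$ be its $\bar\partial$-Neumann operator on $(0,1)$-forms. As in [FS], $\phi$ is smooth in $D$. Section 5 shows that this is automatic under the hypotheses of the theorem.

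The Dirichlet ground state energies on $D$ of
$$-\Delta+n\Delta\phi\qquad\text{and}\qquad-(\partial_x+in\phi_y)^2-(\partial_y-in\phi_x)^2+n\Delta\phi$$
are, respectively,
$$\lambda^0_{n\phi}=\inf_u\frac{\int_D\big(|\nabla u|^2+n\Delta\phi\,|u|^2\big)}{\int_D|u|^2},\qquad
\lambda_{n\phi}=\inf_u\frac{4\int_D|u_z|^2e^{2n\phi}}{\int_D|u|^2e^{2n\phi}},$$
where $0\ne u\in C_0^\infty(D)$. The second formula holds because the magnetic operator equals $-4e^{-n\phi}\partial_{\bar z}\,e^{2n\phi}\,\partial_z\,e^{-n\phi}$.

Write $(z_1,z_2)=(z,w)$ and $H_h(X)=\sum h_{z_j\bar z_k}X_j\overline{X_k}$. The boundary $b\Omega$ has *property* (P) if for every $M>0$ there is a $C^2$ function $\psi$ near $b\Omega$ with $0\le\psi\le1$ and $H_\psi(X)\ge M|X|^2$ on $b\Omega$.

**Theorem** (Fu–Straube [FS, Theorem 1]). *Suppose that $b\Omega$ is strictly pseudoconvex on $b\Omega\cap\{w=0\}$. Then:*

1. *$b\Omega$ has property (P) if and only if $\lambda^0_{n\phi}\to\infty$.*
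2. *$N$ is compact if and only if $\lambda_{n\phi}\to\infty$.*

### Earlier proofs

The proof of (1) in [FS] rests on three results from potential theory:

- Sibony's reduction of property (P) from $b\Omega$ to the planar set $\{\Delta\phi=0\}$ [Si];
- his characterization of planar sets with property (P) by the fine topology [Si];
- Fuglede's theory of the Dirichlet Laplacian on finely open sets [F].

Necessity in (2) is implicit in the work of Matheos [M]. For sufficiency, [FS] localizes away from $w=0$ and proves an estimate with a $W^{-1}$ error on each level set of a defining function. It then integrates over the level sets and applies Derridj's maximal estimates [D].

Christ and Fu [CF] later proved the deeper fact that the conditions in (1) and (2) are equivalent to each other. Jin [J], building on [ŞZ], derived the equivalences, also for higher-dimensional fibres, as a cycle of implications. That cycle uses Catlin's theorem [C], the Christ–Fu theorem and the same fine potential theory. I know of no earlier proof that avoids these tools.

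### What is new

The theorem is that of Fu and Straube. The contribution here is a proof that uses none of the results just listed.

- In (1), each side is constructed directly from the other. A function $\psi$ from property (P) gives a positive supersolution for $-\Delta+n\Delta\phi$. Conversely, the solution of $(-\Delta+n\Delta\phi)v=1$ gives $\psi$.
- In (2), one duality statement serves both directions. It controls the high Taylor modes in $w$ of the $d\bar z$-coefficient of a form. Compactness of the Cauchy transform on a disc controls the rest of that coefficient. The weight already constructed for (1) then controls the whole form.

Several ingredients are familiar. Lemma 1 uses the classical modification $A\rho+B\rho^2$ of a defining function; for the principle that only Levi-null directions matter for property (P), see [St, §5]. Averaging over circles is Sibony's idea (see [FS, §5]). The link between the equation $-\Delta v=1$ and the first eigenvalue, and the sub-mean value argument for $v$, are standard in spectral geometry (see, for example, [BM]). Lemma 2 is Hörmander's duality argument. Necessity in (2) is the argument of [M, FS] with the Sobolev norms removed. The last step of Section 4 is Catlin's weight argument [C] with an error term.

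### Standard facts used

Let $\mathcal D$ be the space of forms $\alpha=a\,d\bar z+b\,d\bar w$ in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$, and put $Q(\alpha)=\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2$. We write $H_h(\alpha)$ for $H_h(X)$ with $X=(a,b)$. The following facts hold on every smooth bounded pseudoconvex domain in $\mathbb C^2$ [BS, §§2 and 5].

**(A)** For $\alpha\in\mathcal D$,
$$\|\alpha\|^2+\|\bar\partial a\|^2+\|\bar\partial b\|^2\le C\,Q(\alpha).$$

**(B)** For $\alpha\in\mathcal D$ and every $h\in C^2(\overline\Omega)$ with $h\le0$, plurisubharmonic or not,
$$\int_\Omega e^hH_h(\alpha)\le Q(\alpha).$$

**(C)** If $\omega$ is a $\bar\partial$-closed $(0,1)$-form in $L^2$, then $u=\bar\partial^*N\omega$ solves $\bar\partial u=\omega$, and so $\|u\|^2=(N\omega,\omega)$. The operator $N$ is compact if and only if the Hilbert space $(\mathcal D,Q)$ embeds compactly in $L^2$.

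## 2. A weight

Let $\rho\in C^\infty(\mathbb C^2)$ be a defining function for $\Omega$. Consider the compact sets
$$S=b\Omega\times\{|X|=1\},\qquad T=S\cap\{\partial\rho(X)=0\},\qquad Z=T\cap\{H_\rho(X)=0\}.$$
Thus $Z$ consists of the unit Levi-null vectors.

Over $D$, the function $\log|w|+\phi(z)$ also defines $b\Omega$. There the complex tangent vectors are given by $X_2=-2w\phi_zX_1$, and the Levi form is a positive multiple of $\Delta\phi\,|X_1|^2$. In particular $\Delta\phi\ge0$.

A boundary point $(z,w)$ with $z\in bD$ has $w=0$. Otherwise $b\Omega$ would contain the disc $\{z\}\times\{|w'|<|w|\}$ through the strictly pseudoconvex point $(z,0)$. Hence no point of $Z$ lies over $bD$.

It follows that $Z$ projects onto
$$W=\{z\in D:\Delta\phi(z)=0\},$$
so $W$ is compact. Also $X_1\neq0$ on $Z$. Fix $\kappa>0$ with $\kappa|X_1|^2>1$ on $Z$, and fix $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $W$.

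**Lemma 1.** *Let $M>0$, and let $\mu$ be a continuous real function on $\mathbb C$ with $\mu\ge\kappa M$ on $W$. Then there is a real $h\in C^\infty(\mathbb C^2)$ with $|h|\le1$ such that, in a neighbourhood of $b\Omega$,*
$$H_h(X)+\mu(z)|X_1|^2\ge M|X|^2\qquad\text{for all }X\in\mathbb C^2.$$

*Proof.* Suppose $f$ and $g$ are continuous on a compact space, $g\ge0$, and $f>0$ where $g=0$. Then $f+Ag>0$ for large $A$, because the open sets $\{f+Ag>0\}$ increase with $A$ and cover the space.

The function $q=\mu|X_1|^2-M$ is positive on $Z$. Applying the observation twice, we find $A$ with $q+AH_\rho>0$ on $T$, and then $B$ with
$$q+AH_\rho+2B|\partial\rho(X)|^2>0\quad\text{on }S.$$
Put $h=\sin(A\rho+B\rho^2)$. On $b\Omega$ we have $H_h(X)=AH_\rho(X)+2B|\partial\rho(X)|^2$. So $q+H_h>0$ on $S$, and by continuity this persists for unit vectors at points near $b\Omega$. ∎

## 3. Proof of part (1)

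### Property (P) implies $\lambda^0_{n\phi}\to\infty$

Given $M$, take $\psi$ as in property (P) and set
$$G(z,s)=\frac1{2\pi}\int_0^{2\pi}\psi(z,e^{-s+i\theta})\,d\theta,\qquad g(z)=G(z,\phi(z)).$$
Then $g\in C^2(D)$ and $0\le g\le1$. We claim that
$$\Delta g\ge4M-C_\psi\,\Delta\phi\quad\text{on }D,\qquad\text{where }C_\psi=\max_{b\Omega}|w||\nabla\psi|.\tag{3.1}$$

Fix $z_0\in D$. By Taylor's formula there is a holomorphic polynomial $p$ with
$$\phi(z)=\operatorname{Re}p(z)+\tfrac14\Delta\phi(z_0)|z-z_0|^2+o(|z-z_0|^2).$$
Therefore
$$g(z)=G(z,\operatorname{Re}p(z))+\tfrac14G_s(z_0,\phi(z_0))\,\Delta\phi(z_0)|z-z_0|^2+o(|z-z_0|^2).$$
The first term on the right is the mean over $\theta$ of $\psi(z,e^{-p(z)+i\theta})$. At $z=z_0$, each holomorphic curve $z\mapsto(z,e^{-p(z)+i\theta})$ meets $b\Omega$ and has a tangent vector of length at least $1$. So the first term has Laplacian at least $4M$ at $z_0$. Since $|G_s(z_0,\phi(z_0))|\le C_\psi$, this proves (3.1).

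Put $F=2-g$. Then $1\le F\le2$, so (3.1) gives $-\Delta F/F\ge2M-C_\psi\Delta\phi$. For $u\in C_0^\infty(D)$, integration by parts yields
$$0\le\int_D\Big|\nabla u-u\frac{\nabla F}F\Big|^2=\int_D\Big(|\nabla u|^2+\frac{\Delta F}F|u|^2\Big)\le\int_D\Big(|\nabla u|^2+(C_\psi\Delta\phi-2M)|u|^2\Big).$$
Thus $\lambda^0_{n\phi}\ge2M$ for all $n\ge C_\psi$. ∎

### $\lambda^0_{n\phi}\to\infty$ implies property (P)

Fix an open set $U$ with $\operatorname{supp}\chi\subset U\Subset D$. Let $v_n\in W_0^{1,2}(U)$ solve
$$-\Delta v_n+n\Delta\phi\,v_n=1.$$
The potential is smooth, bounded and nonnegative on $U$. So $v_n$ exists by the Lax–Milgram lemma, is smooth in $U$, and is nonnegative by the weak maximum principle. In particular,
$$\Delta v_n\ge-1\ \text{ on }U,\qquad\Delta v_n=-1\ \text{ on }W\cap U.\tag{3.2}$$
Testing the equation against $v_n$ gives
$$\lambda^0_{n\phi}\|v_n\|^2\le\int_Uv_n\le|U|^{1/2}\|v_n\|,\qquad\text{so}\qquad\int_Uv_n\le\frac{|U|}{\lambda^0_{n\phi}}.$$

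Let $z_0\in\operatorname{supp}\chi$ and $0<r<\operatorname{dist}(\operatorname{supp}\chi,bU)$. By (3.2), $v_n+\frac14|z-z_0|^2$ is subharmonic. Averaging it over the disc $|z-z_0|<r$ gives
$$0\le v_n(z_0)\le\frac{|U|}{\pi r^2\lambda^0_{n\phi}}+\frac{r^2}8.$$
Letting $n\to\infty$ and then $r\to0$ shows that $\chi v_n\to0$ uniformly.

Given $M$, choose $n$ so large that $k=-4\kappa M\chi v_n$ satisfies $|k|\le1$. By (3.2), $k_{z\bar z}=\kappa M$ on $W$. Take $h$ from Lemma 1 with $\mu=k_{z\bar z}$. Then $\psi=(h+k+2)/4$ has values in $[0,1]$, and $H_\psi(X)\ge\frac M4|X|^2$ on $b\Omega$. ∎

## 4. Proof of part (2)

For $n\ge1$, let $E_n$ be the space of functions $g(z)w^{n-1}$ in $L^2(\Omega)$. We have
$$\|g\,w^{n-1}\|^2=\frac\pi n\int_D|g|^2e^{-2n\phi}.\tag{4.1}$$
By Taylor expansion in $w$, the space $\{u\in L^2(\Omega):u_{\bar w}=0\}$ is the orthogonal sum of the $E_n$. The $E_n$-component of such a $u$ is
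$$\frac1{2\pi}\int_0^{2\pi}u(z,e^{i\theta}w)\,e^{-i(n-1)\theta}\,d\theta,$$
and this operation commutes with $\partial_{\bar z}$.

**Lemma 2.** *Let $c>0$. Then $\lambda_{n\phi}\ge4/c^2$ if and only if for every $f\in E_n$ there is $u\in E_n$ with $\bar\partial u=f\,d\bar z$ and $\|u\|\le c\|f\|$.*

*Proof.* Write $f=\beta w^{n-1}$ and $u=gw^{n-1}$, and work in $L^2(D)$. The equation says that $g_{\bar z}=\beta$, that is, $(\beta,v)=-(g,v_z)$ for all $v\in C_0^\infty(D)$. By (4.1), the required bound is $\|ge^{-n\phi}\|\le c\|\beta e^{-n\phi}\|$. By the Cauchy–Schwarz inequality and the Riesz representation theorem, such a $g$ exists if and only if
$$|(\beta,v)|\le c\,\|\beta e^{-n\phi}\|\,\|v_ze^{n\phi}\|\qquad\text{for all }v\in C_0^\infty(D).$$
This holds for every $\beta$ if and only if $\|ve^{n\phi}\|\le c\|v_ze^{n\phi}\|$ for all $v$, which means $\lambda_{n\phi}\ge4/c^2$. ∎

### Compactness implies $\lambda_{n\phi}\to\infty$

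Let $c_n^2$ be the norm of the restriction of $N$ to $E_n\,d\bar z$. These subspaces are mutually orthogonal, and a compact operator maps orthonormal sequences to null sequences. Hence $c_n\to0$.

For $f\in E_n$, the form $f\,d\bar z$ is $\bar\partial$-closed. By (C), the equation $\bar\partial u=f\,d\bar z$ has a solution with $\|u\|\le c_n\|f\|$. It satisfies $u_{\bar w}=0$, and its $E_n$-component is a solution of no larger norm. Lemma 2 gives $\lambda_{n\phi}\ge4/c_n^2\to\infty$. ∎

### $\lambda_{n\phi}\to\infty$ implies compactness

We first show that the $d\bar z$-coefficient of a form cannot concentrate in the thin shells
$$\Sigma_t=\{(z,w)\in\Omega:\ |w|>te^{-\phi(z)}\},\qquad0<t<1.$$

**Lemma 3.** *Suppose $\lambda_{n\phi}\to\infty$. For every $\varepsilon>0$ there is $t<1$ such that*
$$\|a\|_{L^2(\Sigma_t)}\le C\varepsilon\,Q(\alpha)^{1/2}\qquad\text{for all }\alpha=a\,d\bar z+b\,d\bar w\in\mathcal D,$$
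*where $C$ depends only on $\Omega$.*

*Proof.* Choose $m$ with $\lambda_{n\phi}\ge4/\varepsilon^2$ for all $n>m$. Let $f$ be the orthogonal projection of $a$ onto $\bigoplus_{n>m}E_n$. Applying Lemma 2 to each component of $f$ and summing, we get $u$ with $\bar\partial u=f\,d\bar z$ and $\|u\|\le\varepsilon\|f\|$. Then
$$\|f\|^2=(a,f)=(\alpha,\bar\partial u)=(\bar\partial^*\alpha,u)\le\varepsilon\,Q(\alpha)^{1/2}\|f\|.$$
So $\|f\|\le\varepsilon\,Q(\alpha)^{1/2}$.

We estimate $a-f$ one fibre at a time. On the unit disc $\mathbb D$, let $\Pi$ be the orthogonal projection of $L^2(\mathbb D)$ onto the closed span of $\zeta^m,\zeta^{m+1},\dots$. We claim that
$$\mathcal K=\{y-\Pi y:\ \|y\|^2+\|y_{\bar\zeta}\|^2\le1\}$$
is relatively compact in $L^2(\mathbb D)$.

Indeed, the Cauchy transform $\mathcal C$ is compact on $L^2(\mathbb D)$, being convolution with the locally integrable function $1/(\pi\zeta)$. We have $y=\mathcal Cy_{\bar\zeta}+y_0$, where $y_0$ is holomorphic and bounded in norm. The terms $(I-\Pi)\mathcal Cy_{\bar\zeta}$ lie in a compact set. The terms $(I-\Pi)y_0$ form a bounded set of polynomials of degree less than $m$. This proves the claim.

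A relatively compact subset of $L^2$ has uniformly small norm on sets of small measure. So there is $t<1$ such that, whenever $y,y_{\bar\zeta}\in L^2(\mathbb D)$,
$$\int_{t<|\zeta|<1}|y-\Pi y|^2\le\varepsilon^2\int_{\mathbb D}\big(|y|^2+|y_{\bar\zeta}|^2\big).$$
For almost every $z$ this applies to $y(\zeta)=a(z,e^{-\phi(z)}\zeta)$, and then $\Pi y(\zeta)=f(z,e^{-\phi(z)}\zeta)$. Multiply by $e^{-2\phi(z)}$ and integrate over $D$. Since $e^{-\phi}$ is bounded, (A) gives
$$\|a-f\|^2_{L^2(\Sigma_t)}\le\varepsilon^2\big(\|a\|^2+\|e^{-\phi}a_{\bar w}\|^2\big)\le C\varepsilon^2Q(\alpha).$$
Together with the bound on $\|f\|$, this proves the lemma. ∎

Now let $\alpha_j=a_j\,d\bar z+b_j\,d\bar w$ tend weakly to $0$ in $\mathcal D$, with $Q(\alpha_j)\le1$. By (C), it suffices to show that $\|\alpha_j\|\to0$.

For compactly supported functions, $\|\nabla u\|=2\|\bar\partial u\|$. So by (A) and Rellich's lemma, $\alpha_j\to0$ in $L^2(K)$ for every compact $K\subset\Omega$. The part of $\Omega\setminus\Sigma_t$ over $\operatorname{supp}\chi$ is such a compact set. Lemma 3 therefore gives
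$$\int_\Omega\chi(z)|a_j|^2\to0.$$

Given $M$, take $h$ from Lemma 1 with $\mu=\kappa M\chi$. The inequality of that lemma holds on $\Omega$ outside a compact set $K$, and $e^{-2}\le e^{h-1}\le1$. Hence, for some constant $C_M$, everywhere on $\Omega$,
$$e^{-2}M|\alpha_j|^2\le e^{h-1}H_h(\alpha_j)+\kappa M\chi|a_j|^2+C_M\mathbf 1_K|\alpha_j|^2.$$
Integrate over $\Omega$. By (B), applied to $h-1$, the first term on the right contributes at most $1$. The other two contributions tend to $0$. Thus $\limsup\|\alpha_j\|^2\le e^2/M$. Since $M$ is arbitrary, $\|\alpha_j\|\to0$.

This completes the proof of the theorem. ∎

## 5. Two remarks on the hypotheses

**Smoothness of $\phi$ is automatic.** Choose $\rho$ invariant under rotations in $w$. Where $w\ne0$, regard it as a function of $z$ and $s=\log|w|$, and put $\tau=\rho_s$. Completeness of $\Omega$ gives $\tau\ge0$ on $b\Omega$.

Suppose $\tau=0$ at a boundary point $(z_0,s_0)$. Then $\rho_z\ne0$ nearby. In the coordinates $(z,\log w)$, pseudoconvexity reads $|\rho_z|^2\tau_s+O(\tau)\ge0$. So the tangent field $Y=-\partial_s+\tau\nabla_z\rho/|\nabla_z\rho|^2$ satisfies $Y\tau\le C\tau$ on $b\Omega$ near that point. By Gronwall's inequality, $\tau=0$, and hence $Y=-\partial_s$, along an initial arc of the integral curve from $(z_0,s_0)$.

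Thus the closed set $\{s:\rho(z_0,s)=\tau(z_0,s)=0\}$ contains an interval to the left of each of its points, and so contains $(-\infty,s_0]$. Then $b\Omega$ contains a disc through $(z_0,0)$, contradicting strict pseudoconvexity there. Hence $\tau>0$, and $\phi$ is smooth by the implicit function theorem.

**Strict pseudoconvexity can be weakened.** The proof extends to the case where, instead of strict pseudoconvexity, one assumes only that $\phi\in C^\infty(D)$ and $\phi\to\infty$ at $bD$. This is the setting of [J] in $\mathbb C^2$. The two "only if" arguments and Lemmas 2 and 3 are unchanged. The remaining steps are modified as follows.

Given $M\ge1$, let $\gamma=(|w|^2+(4M)^{-2})^{1/2}$. This function is plurisubharmonic and is bounded on $\overline\Omega$ independently of $M$. Boundary points over $bD$ have $w=0$, and by rotation symmetry their complex tangent is the $w$-axis. So $H_\gamma=2M$ on the part of $Z$ over $bD$.

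The compact set $Z'=Z\cap\{H_\gamma\le M\}$ therefore lies over a compact set $W'\subset W$. Choose $\kappa$ and $\chi$ for $Z'$ and $W'$ in place of $Z$ and $W$; they now depend on $M$. Suppose that $\mu$ is continuous with compact support in $D$, that $\mu\ge0$ on $W$, and that $\mu\ge\kappa M$ on $W'$. Then $H_\gamma+\mu|X_1|^2-M>0$ on $Z$. The proof of Lemma 1 gives the inequality of that lemma with $h=\gamma+\sin(A\rho+B\rho^2)$, which is bounded on $\overline\Omega$ independently of $M$.

In part (2), only the constants coming from the bound on $h$ change. In part (1), use instead
$$k=\max(\chi-v_n/\varepsilon,\,0)^3,$$
where $\varepsilon|\Delta\chi|\le\frac12$ and $n$ is so large that $v_n\le\varepsilon/2$ on $W'$. This $k$ is $C^2$, is supported in $\operatorname{supp}\chi$, and has values in $[0,1]$. By (3.2), $\Delta k\ge0$ on $W$ and $\Delta k\ge3/(8\varepsilon)$ on $W'$. So $\mu=k_{z\bar z}$ is admissible for small $\varepsilon$, and rescaling $h+k$ gives property (P) as before.
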